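# A continued fraction for all permutations, counted by occurrences of 132 and of increasing patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robertson, Wilf and Zeilberger found a continued fraction that counts 132-avoiding permutations by occurrences of 123. We remove the avoidance hypothesis. A single continued fraction counts all permutations by occurrences of 132, of 123, and of every other pattern that begins with its smallest letter. Its coefficients are polynomials at each order in the variable marking 132. The underlying decomposition also gives the asymptotic number of permutations of length $n$ with exactly $r$ occurrences of 132 throughout the range $r=O(n)$. Earlier formulas required $r$ to be fixed.

## 1. Introduction

Write $\operatorname{occ}\pi$ for the number of occurrences of 132 in $\pi$, and $\operatorname{inv}\pi$ for the number of inversions. Let $\psi_r(n)$ be the number of $\pi\in S_n$ with $\operatorname{occ}\pi=r$.

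### Previous results

Robertson, Wilf and Zeilberger [RWZ] showed that 132-avoiding permutations, counted by length and by occurrences of 123, have a continued fraction with numerators $zq^{\binom h2}$, $h\ge0$. They also gave a functional equation for permutations with exactly one 132.

Mansour and Vainshtein [MV1], Jani and Rieper [JR] and Krattenthaler [K] replaced 123 by $12\cdots k$. Brändén, Claesson and Steingrímsson [BCS] treated all increasing patterns at once. All these continued fractions count 132-avoiders only. Formulas for one 132 and at most one $12\cdots k$ appear in [MV1, MV3].

For fixed $r$, Bóna [B] proved that $\sum_n\psi_r(n)z^n$ is rational in $z$ and $\sqrt{1-4z}$. Mansour and Vainshtein [MV2] gave a recursive algorithm for this series, and for its restriction to $12\cdots k$-avoiders. For fixed $r$,
$$\psi_r(n)\sim \frac{4^n}{\sqrt\pi\,n^{3/2}}\,\frac{(n/8)^r}{r!};\tag{1}$$
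see [CG], and see [W] for recent fixed-$r$ results on other patterns. Sums such as $Z_n(u)=\sum_{\pi\in S_n}u^{\operatorname{occ}\pi}$ were studied under the name *weak avoidance* in [MRR].

### New results

View a permutation as its set of *entries* $(i,\pi_i)$. For an entry $e$, let $\nu(e)$ be the pattern formed by the entries strictly north-east of $e$. Then $\operatorname{occ}\pi=\sum_e\operatorname{inv}\nu(e)$.

Take a variable $y_\nu$ for every permutation $\nu$. Write $y_h=y_{12\cdots h}$, with $y_0$ corresponding to the empty permutation. Put
$$w(e)=u^{\operatorname{inv}\nu(e)}y_{\nu(e)},\qquad F=\sum_{n\ge0}\sum_{\pi\in S_n}\prod_{e\in\pi}w(e).$$
The series $F$ records the joint distribution, over all permutations, of all patterns that begin with their smallest letter.

Let $\sigma$ be the substitution $y_\nu\mapsto y_{\nu\oplus1}$, where $\nu\oplus1$ is $\nu$ followed by a new maximum. Let $\mathcal P=\mathbb Z[y][[u]]$ be the ring of series in which each coefficient of $u^r$ is a polynomial.

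**Theorem 1.** *There are unique $a,b,c\in\mathcal P$ with zero constant term such that*
$$\frac1F=1-a-\frac{b\,\sigma F}{1-c\,\sigma F}.\tag{2}$$
*The series $a$, $b-y_0$ and $c$ lie in $uy_0\mathcal P$. With $d=1-c-\sigma a$,*
$$F=\cfrac1{1-a-\cfrac{b}{d-\cfrac{\sigma b}{\sigma d-\cfrac{\sigma^2b}{\sigma^2d-\cdots}}}}\tag{3}$$
*The coefficients are given by formula (7) below. Modulo $u^{r+1}$ it involves only permutations of length at most $3r$.*

The content of the theorem is the polynomiality of the coefficients. We do not claim a closed form for them.

To mark length by $z$, rising pairs by $t$ and occurrences of 123 by $q$, set $y_\nu=zt^{|\nu|}q^{\binom{|\nu|}2-\operatorname{inv}\nu}$. Then $\sigma$ becomes $(z,t,q)\mapsto(zt,tq,q)$, and modulo $u^3$,
$$a\equiv0,\qquad b\equiv z-2u^2z^3t^3q,\qquad c\equiv uz^2t^2+u^2\,(2z^2t^3q+z^3t^4+z^3t^5q^2).\tag{4}$$
The main theorem of [RWZ] is the case $u=0$, $t=1$. The continued fractions of [MV1, JR, K, BCS] described above are also specialisations at $u=0$.

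Define the rescaled Chebyshev polynomials by $p_0=p_1=1$ and $p_{k+1}=p_k-zp_{k-1}$.

**Corollary 2.** *Let $k\ge2$ and $r,s\ge0$. The length generating function of permutations with exactly $r$ occurrences of 132 and $s$ occurrences of $12\cdots k$ lies in $p_k(z)^{-(r+s+1)}\,\mathbb Z[z]$. For $k=3$ its coefficients are asymptotic to $2^{n-1}(n/4)^{r+s}/(r!\,s!)$.*

**Theorem 3.** *There are positive real-analytic functions $\mu,A$ on $[0,1)$, with $\mu$ defined in Proposition 10, such that the following hold.*

*(i) For every $u\in[0,1)$,*
$$Z_n(u)=A(u)\,\mu(u)^n\,n^{-3/2}\,\bigl(1+O(1/n)\bigr).$$

*(ii) The function $m_1=u\mu'/\mu$ is an increasing bijection from $(0,1)$ to $(0,\infty)$, and $m_2=um_1'$ is positive on $(0,1)$. Fix $K>0$. Uniformly for $1\le r\le Kn$, with $u$ defined by $m_1(u)=r/n$,*
$$\psi_r(n)=\frac{A(u)\,\mu(u)^n\,u^{-r}}{n^2\sqrt{2\pi m_2(u)}}\,\bigl(1+O(r^{-1/2})\bigr).$$

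**Corollary 4.** *If $r=o(n^{2/3})$, then*
$$\psi_r(n)\sim \frac{4^n}{\sqrt\pi\,n^{3/2}}\,\frac{(n/8)^r}{r!}\,\exp\Bigl(\frac{41r^2}{4n}\Bigr).$$

Thus (1) remains true for $r=o(\sqrt n)$ and fails when $r$ has order $\sqrt n$.

The cuts used below are related to the feasible cells of [MV2]. On 132-avoiders our encoding is Krattenthaler's Dyck path bijection [K]. Different paths with jumps were used in [K, Fu]. Section 4 follows the Ornstein–Zernike strategy of proving that irreducible pieces have exponential tails.

## 2. Permutations as walks

Let $\pi\in S_n$ and $0\le i,j\le n$. Let $SW(i,j)$ be the set of entries in columns $\le i$ and rows $\le j$. Let $NE(i,j)$ be the set of entries in columns $>i$ and rows $>j$.

Call $(i,j)$ a *cut* if $SW(i,j)$ is empty and $NE(i,j)$ is increasing. Its *height* is $|NE(i,j)|=n-i-j$.

**The cuts form a chain from north-west to south-east.** Suppose $(i,j)$ and $(i',j')$ were cuts with $i<i'$ and $j<j'$. Since $SW(i',j')$ is empty, the entry in column $i'$ lies above row $j'$, and the entry in row $j'$ lies right of column $i'$. These two entries form an inversion in $NE(i,j)$, a contradiction.

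### Segments

A *segment from $h$ to $h'$* is a triple $(\pi,h,h')$, with $\pi\in S_n$ and $0\le h,h'\le n$, such that

* the $h$ largest entries, called *inputs*, are increasing;
* the last $h'$ entries, called *outputs*, are increasing.

The cuts of the segment are the cuts of $\pi$ in the box $[0,n-h']\times[0,n-h]$. The first is $(0,n-h)$ and the last is $(n-h',0)$. The *span* of the segment is $\ell=2n-h-h'$. Its *weight* is the product of $w(e)$ over all entries that are not outputs.

Permutations are the segments from 0 to 0. Taking inverses exchanges inputs and outputs, transposes cuts, and preserves $\operatorname{occ}$.

Let $(i,j)$ be a cut of a segment, of height $g$. The entries in rows $>j$ form a segment from $h$ to $g$. The entries in columns $>i$ form a segment from $g$ to $h'$.

Conversely, any two such segments glue in exactly one way. Identify the outputs of the first with the inputs of the second, in order. Place the other entries of the first to the left of the whole second segment, and the other entries of the second below the whole first segment.

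Spans add under gluing. Weights multiply, because each non-output of either part has all its north-east entries in that part.

For a point of the box weakly north-west of $(i,j)$, both sets $SW$ and $NE$ lie in the first part. Such a point is therefore a cut of the whole exactly when it is a cut of the first part. The symmetric statement holds for the second part.

Since the cuts form a chain, every segment factors uniquely into *steps*, meaning segments with exactly two cuts. A segment of span 0 is the empty product.

### Steps and atoms

The *lift* of $(\pi,h,h')$ is $(\pi\oplus1,h+1,h'+1)$. Lifting preserves the box, its cuts and $\operatorname{occ}$, and it applies $\sigma$ to the weight.

Suppose $m$ entries are both inputs and outputs. Because inputs and outputs are increasing, these are both the $m$ largest and the $m$ last entries. So every step is, uniquely, the $m$-fold lift of a *reduced* step, one whose inputs and outputs are disjoint. A reduced step from $l$ to $l'$ has *type* $(l,l')$.

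If a step of size $n$ has $l=0$, then $(0,n-1)$ is a cut and so must be its last cut. The step is then the one-entry step $U$ of type $(0,1)$ and weight 1. Symmetrically, the only step with $l'=0$ is the one-entry step $D$ of type $(1,0)$ and weight $y_0$.

All other reduced steps have $l,l'\ge1$. We call them *atoms*. We have proved the following.

**Proposition 5.** *Segments from $h$ to $h'$ correspond bijectively to walks from height $h$ to height $h'$ made of reduced steps. A step of type $(l,l')$ is allowed at any height $g\ge l$. It leads to height $g-l+l'$, and it contributes the image of its weight under $\sigma^{g-l}$.*

**Lemma 6.** *Every entry of an atom belongs to an occurrence of 132.*

*Proof.* Suppose $e$ belongs to none. It is not both an input and an output, so by symmetry we may assume it is not an output. Its column $k$ then satisfies $k\le n-l'$.

Let $f$ be the lowest entry in the first $k$ columns, and let $j+1$ be its row. Then $SW(k,j)$ is empty. Suppose $NE(k-1,j)$ contains an inversion $e_1e_2$. Then $e_2$ is to the right of $e$ and above $f$. If $e_2$ is below $e$, then $f\,e\,e_2$ is a 132. If $e_2$ is above $e$, then $e\,e_1e_2$ is a 132. Both are excluded.

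So $(k-1,j)$ and $(k,j)$ are cuts. Comparing $(k,j)$ with the cut $(0,n-l)$ gives $j\le n-l$, so both lie in the box. They must be the first and last cuts of the atom, whence $n-l=j=0$. All entries are then inputs, which contradicts $l'\ge1$. ∎

In particular, an atom of size $n$, type $(l,l')$ and span $\ell$ satisfies
$$l+l'\le n\le\ell\le2n,\qquad n\le3\operatorname{occ}.$$

## 3. The continued fraction

### Proof of Theorem 1

Put $Y_l=y_0y_1\cdots y_{l-1}$. This is the product of $w(e)$ over a set of $l$ inputs, and also over a set of $l$ outputs. For $l,l'\ge1$ define
$$N_{l,l'}=\sum_{\text{atoms of type }(l,l')}\ \ \prod_{e\text{ neither input nor output}}w(e).$$
Set $N_{1,0}=1$ and $N_{l,0}=0$ for $l\ge2$. For every $l\ge1$, the reduced steps of type $(l,l')$ then have total weight $Y_lN_{l,l'}$.

By Lemma 6, $N_{l,l'}\in u\mathcal P$ when $l'\ge1$, and modulo any power of $u$ only finitely many $N_{l,l'}$ are nonzero. All sums below therefore converge $u$-adically.

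**A linear recurrence.** Let $R_h$ be the total weight of the walks from $h$ to 0, so that $R_0=F$. Decomposing by the first step shows that $X=R$ solves
$$X_{h+1}=X_h-\epsilon\,[h=0]-\sum_{l=1}^{h}\sum_{l'\ge0}\sigma^{h-l}(Y_lN_{l,l'})\,X_{h-l+l'}\qquad(h\ge0)\tag{5}$$
with $\epsilon=1$.

Equation (5) expresses $[u^r]X_{h+1}$ through $[u^r]X_h$, $[u^r]X_{h-1}$ and finitely many coefficients of lower powers of $u$, with polynomial multipliers. By induction on $r$, and on $h$ for each $r$, it has exactly one solution for given $X_0$ and $\epsilon\in\{0,1\}$. If $X_0\in\mathcal P$, then every $X_h$ lies in $\mathcal P$.

Let $\alpha$ be the solution with $(X_0,\epsilon)=(1,0)$, and let $\beta$ be the solution with $(X_0,\epsilon)=(0,1)$. By linearity and uniqueness,
$$R_h=\alpha_hF+\beta_h,\qquad \alpha_h,\beta_h\in\mathcal P.$$

Let $*$ denote the substitution $y_\nu\mapsto y_{\nu^{-1}}$. Taking inverses of permutations shows that $F^*=F$, and that the walks from 0 to $h$ have total weight $R_h^*/Y_h$.

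**A bilinear identity.** A nonempty walk from 0 to 0 begins with $U$ and ends with an unlifted $D$. Consider the first unlifted step after the initial $U$. It has some type $(l,l')$ with $l\ge1$.

Between the initial $U$ and this step lies the lift of an arbitrary walk from 0 to $l-1$. After this step comes an arbitrary walk from $l'$ to 0. Since $Y_l=y_0\,\sigma Y_{l-1}$, we get $F-1=\langle R,R\rangle$, where
$$\langle X,X'\rangle=y_0\sum_{l\ge1,\ l'\ge0}N_{l,l'}\;\sigma(X_{l-1}^*)\;X'_{l'}.$$
Substituting $R=\alpha F+\beta$ gives
$$F-1=\langle\alpha,\alpha\rangle F\,\sigma F+\langle\alpha,\beta\rangle\,\sigma F+\langle\beta,\alpha\rangle F+\langle\beta,\beta\rangle.\tag{6}$$

Only the term $(l,l')=(1,0)$ survives modulo $u$, and $\alpha_0=1$, $\beta_0=0$. Hence $\langle\alpha,\alpha\rangle-y_0$ and the other three brackets lie in $uy_0\mathcal P$. Solving (6) for $1/F$ gives (2), with
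$$a=\frac{\langle\beta,\alpha\rangle+\langle\beta,\beta\rangle}{1+\langle\beta,\beta\rangle},\qquad
c=\frac{-\langle\alpha,\beta\rangle}{1+\langle\beta,\beta\rangle},\qquad
b=\frac{\langle\alpha,\alpha\rangle+\langle\alpha,\beta\rangle}{1+\langle\beta,\beta\rangle}+ac.\tag{7}$$
The denominator is a unit of $\mathcal P$, so $a$, $b-y_0$ and $c$ lie in $uy_0\mathcal P$.

Put $E=1/\sigma F-c$. Then (2) gives $1/F=1-a-b/E$ and $E=d-\sigma b/\sigma E$. Iteration yields (3). The fraction converges formally because each $\sigma^hb$ is divisible by $y_h$.

**Uniqueness.** Suppose $a',b',c'$ also satisfy (2). Clear denominators in
$$a+\frac{bX}{1-cX}-a'-\frac{b'X}{1-c'X}.$$
This gives a polynomial in $\mathcal P[X]$ that vanishes at $X=\sigma F$.

Suppose it is nonzero. Divide by the largest possible power of $u$ and set $u=0$. Then $f=\sigma F|_{u=0}$ is algebraic over a field generated by finitely many $y_\nu$. Differentiating its minimal polynomial gives $\partial f/\partial y_h=0$ for large $h$. This is false, since $f$ contains the monomial $y_1\cdots y_h$.

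So the polynomial is zero. Expanding the two fractions in $X$ gives $a=a'$, $b=b'$ and $bc=b'c'$. As $b\ne0$, also $c=c'$. ∎

### The first two orders

The definition of a cut shows directly that the following are atoms.

| atom | type | span | occ |
|---|---|---|---|
| 132 | (1,1) | 4 | 1 |
| 1243, 2143 | (1,1) | 6 | 2 |
| 1342 | (2,1) | 5 | 2 |
| 1423 | (1,2) | 5 | 2 |
| 1432 | (1,1) | 6 | 3 |

The derivation of (7) applies equally to walks restricted to any set of atoms closed under inverses. For the atoms listed, in the variables $z,t,q$ and modulo $u^3$,
$$N_{1,1}\equiv uzt^2+u^2z^2t^4(1+tq^2),\qquad N_{2,1}\equiv N_{1,2}\equiv u^2zt^3q.$$
We have $\alpha_1=1$ and $\beta_1=-1$. Modulo $u$ we have $\alpha_2\equiv1-z$ and $\beta_2\equiv-1$. So (7) gives the values in (4).

At $t=q=1$, equation (2) becomes $(b+c-ac)F^2-(1-a+c)F+1=0$. With the values (4), its solution has
$$[u]F=\tfrac12\Bigl(z-1+\frac{1-3z}{\sqrt{1-4z}}\Bigr),\qquad
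[u^2]F=\tfrac12\Bigl(z^2+3z-2+\frac{2z^4-4z^3+29z^2-15z+2}{(1-4z)^{3/2}}\Bigr).$$
These are the known generating functions of $\psi_1$ and $\psi_2$ [MV2, Corollaries 1 and 2]. A further atom with $\operatorname{occ}\le2$ would produce further permutations, so there is none. This proves (4).

### Proof of Corollary 2

In (3), replace $y_\nu$ by $zq^{j}$, where $j$ is the number of increasing subsequences of length $k-1$ in $\nu$. Then $q$ marks $12\cdots k$, and $\sigma^hb$ becomes a multiple of $q^{\binom h{k-1}}$.

Modulo $q^{s+1}$ the fraction therefore terminates, and equals a convergent $P/Q$ with $P,Q\in\mathbb Z[z,q][[u]]$. At $u=q=0$, all partial denominators are 1, while $\sigma^hb$ is $z$ for $h\le k-2$ and 0 afterwards. Thus $P\equiv p_{k-1}$ and $Q\equiv p_k$ modulo $(u,q)$. Hence
$$[u^rq^s]F=\sum_{j=0}^{r+s}\frac{[u^rq^s]\,P\,(p_k-Q)^j}{p_k^{\,j+1}},$$
which proves the first claim.

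For $k=3$, the term $j=r+s$ is
$$\binom{r+s}{r}\frac{(1-z)\,g_1^r\,g_2^s}{(1-2z)^{r+s+1}},$$
where $g_1u+g_2q$ is the part of $p_3-Q$ linear in $(u,q)$. For $(r,s)=(1,0)$ and $(0,1)$ the generating function is $z^3/(1-2z)^2$ [RWZ]. This forces $g_1(\frac12)=g_2(\frac12)=\frac14$. The leading term at the pole $z=\frac12$ now gives the asymptotic formula. ∎

## 4. Long atoms are exponentially rare

From now on $y_\nu=z=x^2$ for all $\nu$, so $F=\sum_nZ_n(u)z^n$. We give a segment of span $\ell$ the weight $x^\ell u^{\operatorname{occ}}$. This weight is multiplicative and unchanged by lifting. On permutations it agrees with the earlier weight.

Let $\lambda_\ell(u)$ be the sum of $u^{\operatorname{occ}}$ over the reduced steps of span $\ell$, and put
$$\Lambda(x,u)=\sum_{\ell\ge1}\lambda_\ell(u)x^\ell=2x+ux^4+2u^2(x^5+x^6)+O(u^3).\tag{8}$$
For $0<u<1$ let $M=M(u)=\prod_{k\ge1}(1-u^k)^{-k}$, which is finite.

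**Lemma 7.** *For every $n$, $\ \sum_{\nu\in S_n}u^{\operatorname{inv}\nu+\operatorname{occ}\nu}\le M$.*

*Proof.* Encode $\nu$ by the word $d_i=\#\{j>i:\nu_j<\nu_i\}$. Suppose $i<j$ and $d_i<d_j$. Then some entry after position $j$ has value between $\nu_i$ and $\nu_j$, with $\nu_i<\nu_j$. Hence
$$\operatorname{occ}\nu\ge\#\{i<j:d_i<d_j\}.$$

Put $(u)_n=\prod_{k=1}^n(1-u^k)$. If the word has $n_t$ letters equal to $t$, then $\operatorname{inv}\nu=\sum_t tn_t$. By MacMahon's formula, the sum of $u^{\#\{i<j:\,d_i<d_j\}}$ over all words with this content is
$$\frac{(u)_n}{\prod_{t\ge0}(u)_{n_t}}\le\prod_{t\ge1}\frac1{(u)_{n_t}}.$$
By Euler's identity, the sum in the lemma is therefore at most
$$\prod_{t\ge1}\sum_{j\ge0}\frac{u^{tj}}{(u)_j}=\prod_{t\ge1}\prod_{k\ge t}\frac1{1-u^k}=M.\qquad∎$$

By a *minimum* we mean a left-to-right minimum. A minimum $f$ is *good* if $\nu(f)$ is increasing, and *bad* otherwise. A minimum can only be the first letter of a 132. So by Lemma 6, **all minima of an atom are bad**.

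*Sorting at $f$* rearranges the entries north-east of $f$ into increasing order, using the same rows and columns.

**Lemma 8.** *Let $\pi'$ result from sorting $\pi$ at a minimum $f$, and let $\nu=\nu(f)$ in $\pi$.*

1. *The minima are unchanged, and good minima stay good.*
2. *If $(\pi,h,h')$ is a segment, so is $(\pi',h,h')$.*
3. *If $g$ minima other than $f$ change from bad to good, then $\operatorname{occ}\pi-\operatorname{occ}\pi'\ge\operatorname{inv}\nu+\operatorname{occ}\nu+g$.*

*Proof.* The moved entries stay north-east of $f$, so the minima do not change.

Let $e$ be an entry to the left of $f$, and hence above $f$. Split the entries north-east of $e$ into those left of $f$ and those right of $f$. The first group is untouched. The second keeps its set of values and becomes increasing. So $\operatorname{inv}\nu(e)$ does not increase. By symmetry the same holds for entries below $f$. This proves (1).

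If $f$ is an input, then $\pi'=\pi$. Otherwise the argument just given shows that no inversion is created in the top $h$ rows. Outputs are symmetric. This proves (2).

For (3), use $\operatorname{occ}\pi=\sum_e\operatorname{inv}\nu(e)$. The entries north-east of $f$ lose $\operatorname{occ}\nu$ in total, and $f$ loses $\operatorname{inv}\nu$. Each of the $g$ minima loses at least 1. No other entry gains. ∎

Note that $\pi$ is determined by $\pi'$, $f$ and $\nu$.

**Lemma 9.** *Let $\Omega$ be the set of segments of size $n$ from $l$ to $l'$ whose minima are prescribed points $f_1,\dots,f_k$. Let $W$ be the sum of $u^{\operatorname{occ}}$ over $\Omega$. Then $W\le M^k$, and the atoms in $\Omega$ contribute at most $\theta^{k-1}W$, where $\theta=1-\frac{1-u}{M+1}<1$.*

*Proof.* Let $W_j$ be the contribution of the segments in which $f_1,\dots,f_j$ are good. Sorting at $f_j$ and applying Lemmas 7 and 8 gives $W_{j-1}\le MW_j$. If all minima are good, each other entry must take the smallest unused value above the latest minimum. So $W_k\le1$, and $W=W_0\le M^k$.

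Let $B_j$ be the contribution of the segments in which $f_1,\dots,f_j$ are bad, with $B_0=W$. Sort such a segment at $f_j$, and let $f_i$, $i\le j$, be the first good minimum of the result. Lemma 8(3) applies with $g\ge j-i$. The segments whose first good minimum is $f_i$ contribute $B_{i-1}-B_i$. Lemma 7 therefore gives, for $1\le j\le k$,
$$B_j\le M\Delta_j,\qquad\text{where }\ \Delta_j=\sum_{i=1}^ju^{j-i}(B_{i-1}-B_i).$$

Put $V_j=B_j+\Delta_j$. Then $V_1=W$ and $V_j\le(M+1)\Delta_j$. Hence
$$V_{j+1}=V_j-(1-u)\Delta_j\le\theta V_j.$$
So $B_k\le V_k\le\theta^{k-1}W$. All atoms in $\Omega$ are counted by $B_k$. ∎

**Proposition 10.** *For each $u\in[0,1)$ there is a unique $\xi(u)>0$ with $\Lambda(\xi(u),u)=1$. Moreover $\Lambda(x',u')<\infty$ for some $x'>\xi(u)$ and $u'>u$. The function $\mu=\xi^{-2}$ is analytic at every point of $[0,1)$, and*
$$\log\frac{\mu(u)}4=\frac u8+\frac{41u^2}{256}+O(u^3).\tag{9}$$

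*Proof.* Let $0<u<1$ and $\ell\ge2$. An atom of span $\ell$ has one of at most $\ell^2$ types, and its type determines its size $n\le\ell$. There are at most $\binom\ell k^2$ choices for a set of $k$ minima. The first bound of Lemma 9 gives
$$\lambda_\ell(u)\le\ell^2\,(4M(u))^\ell.\tag{10}$$
So $\xi=\sup\{x>0:\Lambda(x,u)\le1\}$ lies in $(0,\frac12]$. By monotone convergence, $\Lambda(\xi,u)\le1$.

It follows by induction on $\ell$ that, at $x=\xi$, the words in reduced steps of total span $\ell$ have total weight at most 1. By Proposition 5, the same bound holds for the segments of span $\ell$ with a given initial height.

Use the second bound of Lemma 9 when $k>\delta\ell$, and the first when $k\le\delta\ell$. This gives
$$\lambda_\ell(u)\,\xi^\ell\le\ell^2\Bigl(\theta^{\delta\ell-1}+2^{-\ell}\sum_{k\le\delta\ell}\binom\ell k^2M^k\Bigr).$$
For small $\delta>0$, the right side decays exponentially in $\ell$.

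Now fix $v\in(u,1)$. Hölder's inequality gives
$$\lambda_\ell(u^{1-\eta}v^\eta)\le\lambda_\ell(u)^{1-\eta}\lambda_\ell(v)^\eta.$$
Take $\eta>0$ small and apply (10) at $v$. This shows that $\Lambda(x',u')<\infty$ for some $x'>\xi$ and $u'>u$. In particular $\Lambda(\cdot,u)$ is continuous near $\xi$, so $\Lambda(\xi,u)=1$. The root is unique by monotonicity.

For $u=0$ we have $\xi=\frac12$. Atoms satisfy $\operatorname{occ}\ge\ell/6$, so $\lambda_\ell(u')\le(2u')^{\ell/6}\lambda_\ell(\frac12)$ for $\ell\ge2$ and $u'\le\frac12$. By (10), $\Lambda(1,u')<\infty$ for small $u'>0$.

Analyticity follows from the implicit function theorem. Solving $\Lambda=1$ using (8) gives $2\xi=1-u/16-5u^2/64+O(u^3)$, and hence (9). ∎

## 5. The singularity of $F$

Write $\rho=\xi^2=1/\mu$.

**Proposition 11.** *Fix $u_0\in[0,1)$.*

*(a) $F(z,u)$ continues analytically to every point with $|z|\le\rho(u_0)$ and $|u|\le u_0$, other than $(\rho(u_0),u_0)$.*

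*(b) Near that point, $F=H\bigl(\sqrt{1-z/\rho(u)},\,u\bigr)$, where $H(\varepsilon,u)$ is analytic at $(0,u_0)$ and $\partial_\varepsilon H(0,u_0)<0$.*

*Proof.* Let $t_{l,l'}$ be the total weight of the reduced steps of type $(l,l')$. It is symmetric in $l,l'$. By Proposition 10 and $\ell\ge l+l'$, there is $\gamma>0$ such that
$$t_{l,l'}=O(e^{-\gamma(l+l')})$$
uniformly on a complex polydisc slightly larger than $|x|\le\xi(u_0)$, $|u|\le u_0$.

The walks of Proposition 5 have the symmetric transfer matrix
$$T_{h,h'}=\sum_{m=0}^{\min(h,h')}t_{h-m,h'-m}\qquad(h,h'\ge0).$$
On both $\ell^2$ and $\ell^\infty$, the operator $T$ is analytic in $(x,u)$ and has norm at most $\sum|t_{l,l'}|$. When $\Lambda(|x|,|u|)<1$,
$$F=\sum_{k\ge0}(T^k)_{00}=\bigl((I-T)^{-1}\bigr)_{00}.$$

**Proof of (a).** It suffices to show that $I-T$ is invertible on $\ell^2$.

Let $u_0>0$. The series $t_{1,1}$ contains the monomials $z^2u$, $z^3u^2$ and $z^3u^3$. These have equal arguments only if $z,u>0$. So $\sum|t_{l,l'}|<1$ at all the points in question.

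If $u_0=0$, then $T$ is $x$ times a self-adjoint operator of norm 2. For $x\neq0$ we have $1/x\notin[-2,2]$, so $I-T$ is again invertible.

**Proof of (b).** Put $x=\xi(u)\sqrt{1-\varepsilon^2}$, and work near the *base point* $(\varepsilon,u)=(0,u_0)$.

At the base point, $(t_{l,l'})$ is a probability distribution. There $T$ describes a random walk that is killed when it draws a step with $l$ larger than its current height. The unkilled walk is symmetric and nondegenerate, so it almost surely becomes negative. Hence the killed walk dies almost surely.

*Step 1: the walk on $\mathbb Z$.* Put
$$\tau_j=\sum_{l'-l=j}t_{l,l'}=\tau_{-j},\qquad \varphi(s)=\sum_j\tau_je^{js}.$$
Near $s=0$, the function $1-\varphi$ is analytic in $(s^2,\varepsilon^2,u)$, and it vanishes when $s=\varepsilon=0$. At the base point its derivative in $s^2$ is negative and its derivative in $\varepsilon^2$ is positive.

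So near $s=0$ it equals $\kappa^2-s^2$ times a nonvanishing analytic function. Here $\kappa/\varepsilon$ is analytic in $(\varepsilon,u)$ and positive at the base point.

Since $\tau_1>0$ at the base point, $1-\varphi$ has no other imaginary zero there, modulo $2\pi i$. Shrink $\gamma$ and the neighbourhood of the base point so that $\varphi$ is analytic on $|\operatorname{Re}s|\le\gamma$, the only zeros of $1-\varphi$ in this strip are $\pm\kappa$ modulo $2\pi i$, and $|\kappa|<\gamma/8$.

For $\operatorname{Re}\kappa>0$ define
$$g_j=g_{-j}=\frac1{2\pi i}\int_{-\pi i}^{\pi i}\frac{e^{js}}{1-\varphi(s)}\,ds.$$
Then $g_j-\sum_k\tau_kg_{j-k}=[j=0]$. For $j\ge0$, move the contour to $\operatorname{Re}s=-\gamma$. The residue at $-\kappa$ gives
$$g_j=\frac{B\,e^{-\kappa|j|}}{\kappa}+r_j,$$
where $B$ and the $r_j$ are analytic near the base point, and $r_j=O(e^{-\gamma|j|})$ uniformly.

*Step 2: reflection.* For $h,h'\ge0$ put $T^\circ_{h,h'}=\tau_{h-h'}-\tau_{h+h'+2}$ and
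$$G^\circ_{h,h'}=g_{h-h'}-g_{h+h'+2}=B\int_{|h-h'|}^{h+h'+2}e^{-\kappa v}\,dv+r_{h-h'}-r_{h+h'+2}.$$
The last expression is analytic in a full neighbourhood of the base point. It satisfies
$$G^\circ_{h,h'}=O\bigl((1+h')\,e^{\gamma(h+h')/8}\bigr),\qquad\text{and}\qquad G^\circ_{h,h'}=O(1+h')\ \text{ if }\operatorname{Re}\kappa\ge0.\tag{11}$$

The matrix $T^\circ$ is convolution with $\tau$, acting on sequences that are odd about $-1$. Hence $(I-T^\circ)G^\circ=I$, first for $\operatorname{Re}\kappa>0$ and then everywhere by continuation. The difference $J=T-T^\circ$ satisfies
$$J_{h,h'}=\tau_{h+h'+2}-\sum_{m\ge1}t_{h+m,h'+m}=O(e^{-\gamma(h+h')}).$$

*Step 3: the boundary correction.* Let $\mathcal B$ be the Banach space of sequences with norm $\sup_he^{-\gamma h/4}|f_h|$. By (11),
$$(G^\circ J)_{h,h'}=O(e^{\gamma h/8-\gamma h'}).$$
So on $\mathcal B$, the operator $G^\circ J$ is the norm limit of its finite truncations, uniformly in $(\varepsilon,u)$. It is therefore compact and analytic.

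Suppose $f=G^\circ Jf$ at the base point, with $f\in\mathcal B$. Then $Jf$ decays exponentially, so $f$ is bounded by (11). Applying $I-T^\circ$ gives $f=Tf$. Since the killed walk dies almost surely, $f=0$.

By the Fredholm alternative, $I-G^\circ J$ is invertible at the base point. It thus has an analytic inverse nearby. Define, column by column,
$$G=(I-G^\circ J)^{-1}G^\circ.$$
Then $G=G^\circ(I+JG)$, which gives $(I-T)G=I$. When $\operatorname{Re}\kappa\ge0$, column $h'$ of $G$ has $\mathcal B$-norm $O(1+h')$. The identity $G=G^\circ(I+JG)$ and (11) then give
$$G_{h,h'}=O(1+h').\tag{12}$$

Consider the open set where $\operatorname{Re}\kappa>0$ and $\Lambda(|x|,|u|)<1$. It contains $(\varepsilon,u_0)$ for small real $\varepsilon>0$. On this set the columns of $G$ are bounded and $\|T\|_\infty<1$, so $G=\sum_kT^k$. Thus $H=G_{00}$ is the required analytic function.

*Step 4: the square-root term is present.* Take $u=u_0$ and real $\varepsilon\downarrow0$. By monotone convergence, $G=\sum_kT^k$ also holds at $\varepsilon=0$.

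Suppose $\partial_\varepsilon H(0,u_0)=0$. Then $\partial_xF$ stays bounded as $x\uparrow\xi(u_0)$. Marking one step $U$ in a walk gives the first inequality in
$$x\,\partial_xF\ \ge\ \sum_hG_{0,h}\,x\,G_{h+1,0}\ \ge\ x^2\sum_hG_{h,0}^2.$$
The second uses symmetry and $G_{h+1,0}\ge xG_{h,0}$. So at the base point, $G_{h,0}\to0$ as $h\to\infty$.

Appending $h'$ steps $D$ shows that $G_{h,0}\ge x^{h'}G_{h,h'}$. Hence $G_{h,h'}\to0$ for each fixed $h'$. But the walk from $h$ dies almost surely, so
$$1=\sum_{h'\ge0}G_{h,h'}\sum_{l>h',\ l'\ge0}t_{l,l'}.$$
By (12) and dominated convergence, the right side tends to 0 as $h\to\infty$. This is a contradiction.

So $\partial_\varepsilon H(0,u_0)\ne0$. It is negative because $F$ increases with $z$. ∎

## 6. Asymptotics

### Proof of Theorem 3(i)

We use the uniform form of singularity analysis [FS, Chapter VI and Section IX.7]. Suppose $f(\zeta,u)$ is analytic for $u$ near $u_0$ and $\zeta$ in a slit disc $\{|\zeta|<1+\eta\}\setminus[1,\infty)$. Suppose it equals $H(\sqrt{1-\zeta},u)$ near $\zeta=1$, with $H$ analytic. Then, uniformly for $u$ near $u_0$,
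$$[\zeta^n]f=-\frac{\partial_\varepsilon H(0,u)}{2\sqrt\pi}\,n^{-3/2}+O(n^{-5/2}).$$

By Proposition 11 and compactness, this applies to $f=F(\rho(u)\zeta,u)$. With $A(u)=-\partial_\varepsilon H(0,u)/(2\sqrt\pi)$, we obtain
$$Z_n(u)=A(u)\,\mu(u)^n\,n^{-3/2}\,\bigl(1+O(1/n)\bigr),\tag{13}$$
uniformly in a complex neighbourhood of any compact subinterval of $[0,1)$. The Catalan case gives $A(0)=1/\sqrt\pi$. ∎

### Proof of Theorem 3(ii)

Let $\mathbb E$ denote expectation over reduced steps, with probabilities $\xi(u)^\ell u^{\operatorname{occ}}$. Differentiating $\Lambda(\xi(u),u)=1$ twice with respect to $\log u$ gives
$$m_1=\frac{2\,\mathbb E[\operatorname{occ}]}{\mathbb E[\ell]},\qquad m_2=\frac{2\,\mathbb E[(\operatorname{occ}-m_1\ell/2)^2]}{\mathbb E[\ell]}.$$
For $0<u<1$, the atom 132 makes $m_1$ positive, and then the step $U$ makes $m_2$ positive. By (9), both are asymptotic to $u/8$ as $u\to0$.

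Skew sums of permutations show that $Z_{n+n'}\ge Z_nZ_{n'}$. So $\mu(u)\ge Z_n(u)^{1/n}$ for every $n$. Since $Z_n(1)=n!$, we get $\mu(u)\to\infty$ as $u\uparrow1$. The increasing function $m_1=d\log\mu/d\log u$ is therefore unbounded. So it maps $(0,1)$ bijectively onto $(0,\infty)$.

Now let $1\le r\le Kn$ and $m_1(u)=r/n$. Then $u\le u_1:=m_1^{-1}(K)$. The quantities $nm_2(u)$, $nu$ and $r$ are comparable, with constants depending only on $K$. Put
$$\chi(\vartheta)=e^{-ir\vartheta}\,\frac{Z_n(ue^{i\vartheta})}{Z_n(u)}.$$

Fix a sufficiently small $\delta>0$. For $|\vartheta|\le\delta$, (13) and Taylor's formula give
$$\chi(\vartheta)=\bigl(1+O(|\vartheta|+1/n)\bigr)\exp\bigl(-\tfrac12nm_2\vartheta^2+O(nu|\vartheta|^3)\bigr).$$

For $\delta\le|\vartheta|\le\pi$, we claim that $\chi(\vartheta)=O(e^{-\eta nu})$ for some $\eta>0$. If $u$ is below a small constant $u_2$, then (13) holds on the whole circle of radius $u$. The claim then follows from
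$$\log\frac{|\mu(ue^{i\vartheta})|}{\mu(u)}=-\frac u8(1-\cos\vartheta)+O(u^2).$$
If $u\in[u_2,u_1]$, use Proposition 11(a) and compactness. They show that $F(\cdot,ue^{i\vartheta})$ is analytic and uniformly bounded on $|z|\le(1+\eta')\rho(u)$ for some $\eta'>0$. The claim follows from Cauchy's estimate and (13).

Cauchy's formula and these two estimates give
$$\frac{\psi_r(n)\,u^r}{Z_n(u)}=\frac1{2\pi}\int_{-\pi}^{\pi}\chi(\vartheta)\,d\vartheta=\frac{1+O(r^{-1/2})}{\sqrt{2\pi nm_2(u)}}.$$
Together with (13), this proves the theorem. ∎

### Proof of Corollary 4

By passing to subsequences, we may assume that $r$ is fixed or that $r\to\infty$.

For fixed $r$, (13) and (9) show that $4^{-n}n^{3/2}Z_n(v/n)\to e^{v/8}/\sqrt\pi$, locally uniformly in $v\in\mathbb C$. Taking the coefficient of $v^r$ gives the claim.

Let $r\to\infty$ and put $v=u/8$. By (9), $\log(\mu/4)=v+\frac{41}4v^2+O(v^3)$. The equation $m_1(u)=r/n$ then gives
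$$v=\frac rn-\frac{41}2\Bigl(\frac rn\Bigr)^2+O\Bigl(\frac{r^3}{n^3}\Bigr).$$
Therefore
$$n\log\frac{\mu(u)}4-r\log u=r+r\log\frac n{8r}+\frac{41r^2}{4n}+O\Bigl(\frac{r^3}{n^2}\Bigr).$$
Also $nm_2(u)\sim r$ and $A(u)\to1/\sqrt\pi$. The result follows from Theorem 3(ii) and Stirling's formula. ∎
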